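\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage[noabbrev,capitalise,nameinlink]{cleveref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ww}{\mathsf{w}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\len}{\mathrm{len}}
\newcommand{\dep}{\mathrm{dep}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\dfn}[1]{\emph{#1}}

\begin{document}

\title{Shortest Words That Shuffle}
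\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $p\in(0,1)$, and put a card on each vertex of a $d$-dimensional box with $n$ vertices and longest side $L$. A word in the edges of the box shuffles the cards: each letter, independently with probability $p$, swaps the two cards on its edge. How long must the word be if the outcome is to be nearly uniform? Platnick and Anand answered this question for $d=1$ and $p=1/2$. We determine the order of magnitude for all $d$ and $p$. For $d=1$, the shortest length is asymptotic to
\[\frac{1-p}{24p}\,n^3\log n,\]
even when $p>1/2$ and the shuffle is not monotone. In every other box, including the $L\times 2$ ladder, the logarithm disappears: order $nL^2$ letters, read in order $L^2$ parallel rounds, are necessary and sufficient. As a consequence, when $d\geq 2$, skipping well-chosen steps of the checkerboard shuffle speeds it up by a factor of order $\log L$.
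\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Shuffling Words}
Write $[k]=\{1,\ldots,k\}$. A \dfn{box} of dimension $d$ is a set $V=[L_1]\times\cdots\times[L_d]$ with $L_1\geq\cdots\geq L_d\geq 2$, viewed as a graph with nearest-neighbor edges. We always let $L=L_1$ and $n=|V|$. A \dfn{word} is a finite sequence $\ww=e_1\cdots e_N$ of edges, and $N$ is its \dfn{length}. A \dfn{layer} is a word whose letters are pairwise disjoint edges. The \dfn{depth} of $\ww$ is the smallest number of layers whose concatenation is $\ww$. When $d=1$, we denote the edge $\{i,i+1\}$ by $s_i$.

The dimension $d$, a probability $p\in(0,1)$, and a tolerance $\varepsilon\in(0,1)$ are fixed throughout. Place one card on each vertex and read $\ww$ from left to right. At each letter, toss a new coin, and with probability $p$, exchange the cards on the two ends of that edge. Let $\sigma_\ww(x)$ be the final position of the card that started at $x$. Thus, $\sigma_\ww$ is the product of a random subword of $\ww$. Let $\Delta(\ww)$ be the total variation distance between the law of $\sigma_\ww$ and the uniform law on permutations of $V$. We define $\len(V)$ and $\dep(V)$ to be the minimum length and the minimum depth of a word $\ww$ with $\Delta(\ww)\leq\varepsilon$. In other words, these count the coin tosses and the parallel rounds used by the best possible schedules.

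Schedules that are chosen at random pay a logarithmic factor beyond the diffusive time scale. If each edge is chosen independently and uniformly, then the number of steps needed has order $n^3\log n$ when $d=1$ and order $nL^2\log n$ when $d=2$ \cite{DSC,Wilson}; see also \cite{Lacoin,Morris}. The systematic scans studied in \cite{NN,Wilson} pay the same factor. Platnick and Anand \cite{PA} recently took up the problem of optimizing over all schedules. For $d=1$ and $p=1/2$, they proved that
\begin{equation}\label{eq:PA}
\len([n])=\left(\frac1{24}+o(1)\right)n^3\log n\quad\text{and}\quad\dep([n])=\left(\frac1{\pi^2}+o(1)\right)n^2\log n,
\end{equation}
and they found the exact tradeoff between length and depth. So no schedule of fair swaps on a path avoids the logarithm. To our knowledge, it has remained open whether the logarithm can be avoided in any dimension $d\geq 2$, or on the path when $p>1/2$. We settle both questions.

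\begin{theorem}\label{thm:box}
Let $d\geq 2$. There are constants $c,C>0$, depending only on $d$ and $p$, such that every box $V$ of dimension $d$ with $L$ sufficiently large satisfies
\[c\,nL^2\leq\len(V)\leq C\,nL^2\quad\text{and}\quad c\,L^2\leq\dep(V)\leq C\,L^2.\]
Moreover, $V$ has a word $\ww$ of depth at most $CL^2$ such that $\Delta(\ww)\leq 1/L$.
\end{theorem}

\begin{theorem}\label{thm:path}
Let $d=1$. For every $p\in(0,1)$, as $n\to\infty$,
\[\len([n])=\left(\frac1{24}+o(1)\right)\frac{1-p}{p}\,n^3\log n\quad\text{and}\quad\dep([n])=\left(\frac1{\pi^2}+o(1)\right)\frac{1-p}{p}\,n^2\log n.\]
\end{theorem}

\begin{example}
Cards laid out in an $L\times L$ square can be shuffled with $O(L^4)$ fair swaps of neighbors, and this order is optimal. Swaps chosen at random need order $L^4\log L$ steps.
\end{example}

\begin{example}
Consider an ordinary deck with $n=2L$ cards, and identify position $2(x-1)+y$ with the vertex $(x,y)$ of the ladder $[L]\times[2]$. Every edge of the ladder joins positions that differ by $1$ or $2$. Hence, if we may swap cards at distance at most $2$, then $O(n^3)$ coin tosses shuffle the deck. If we may only swap adjacent cards, then order $n^3\log n$ tosses are needed for every fixed $p$.
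\end{example}

\begin{remark}
A letter $s_i$ changes the expected height function of the deck by the rule $h_i\mapsto(1-2p)h_i+p(h_{i-1}+h_{i+1})$. The lower bound in \cite{PA} uses the nonnegativity of these coefficients, and the upper bound uses a monotone coupling, as in \cite{Lacoin}. Both tools are lost when $p>1/2$. Our proof needs neither of them, so it also gives a new proof of \eqref{eq:PA}. It does matter that $p$ is fixed: if each letter may have its own probability, then $\binom n2$ letters can produce an exactly uniform permutation \cite{AH}.
\end{remark}

\subsection{Censoring}
For $j\in[d]$, sort the edges parallel to the $j$-th axis into two layers according to the parity of the smaller $j$-th coordinate of their endpoints. The \dfn{checkerboard word} $\cc$ is the concatenation of these $2d$ layers. Peres and Winkler \cite{PW} showed that omitting updates never helps a monotone system to mix from its top state. Their inequality covers fair swaps on a path, and it is a main ingredient in Lacoin's proof of cutoff \cite{Lacoin}. Holroyd \cite{Holroyd} gave a small example in which it fails for general transpositions. In higher-dimensional boxes, it fails by an unbounded factor.

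\begin{corollary}\label{cor:censor}
Let $d\geq 2$. There are constants $c,C>0$ such that whenever $CL^2\leq t\leq cL^2\log L$, we have $\Delta(\cc^t)=1-o(1)$ as $L\to\infty$, although $\cc^t$ has a deterministic subword $\vv$ with $\Delta(\vv)\leq 1/L$.
\end{corollary}

\subsection{Proof Strategy and Outline}
\cref{sec:basic} collects elementary estimates and proves the lower bounds in \cref{thm:box}.

\cref{sec:kiss} proves the lower bounds in \cref{thm:path}. We follow two cards until their \emph{first kiss}, the first time that a letter acts on both of them. Defant \cite{Defant} used this decomposition to count the inversions of random subwords of alternating words. Our words are arbitrary, so the distance between the cards is not a homogeneous random walk. Instead, we bound the probability of avoiding a kiss by tracking a weighted sum of logarithms, as in Nash's argument for heat kernels \cite{Nash}. The pairs that do kiss are the only source of negative signs, and an energy estimate shows that they contribute little.

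For the upper bounds, we first make the position of each single card nearly uniform. \cref{sec:sweeps} does this on the path at the optimal rate. \cref{sec:overshoot} does it in other boxes, and this is where the logarithm disappears. If part of a ladder is frozen while the rest is mixed, and then a different part is frozen, then the expected number of cards that change halves overshoots its equilibrium value. Stopping at the right letter therefore cancels the slowest mode almost exactly, and we recurse on the two halves. The alternation between cancelling slow modes and letting fast ones decay is familiar from control theory \cite{LR}. The advantage of non-path graphs for moving mass by averaging also appears in \cite{HH}.

\cref{sec:deck} passes from one card to the whole deck without monotonicity, and it finishes all of the proofs. \cref{sec:future} lists some questions that we leave open.

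\subsection{Notation and Conventions}
Logarithms are natural. Implicit constants may depend on $d$ and $p$. We equip $\mathbb R^V$ with the standard inner product, and $\|\cdot\|$ denotes the associated norm or operator norm. For $U\subseteq V$, let $Q_U$ be the orthogonal projection that replaces the values of a function on $U$ with their average and leaves its other values alone. Put $Q=Q_V$.

For an edge $e=\{x,y\}$, where $y$ has the larger coordinate sum, let $\nabla_ef=f(y)-f(x)$. Let $T_e$ be the symmetric operator that adds $p\nabla_ef$ to $f(x)$ and subtracts it from $f(y)$. Then
\begin{equation}\label{eq:energy}
\|f\|^2-\|T_ef\|^2=2p(1-p)(\nabla_ef)^2.
\end{equation}
For $\ww=e_1\cdots e_N$, set $T_\ww=T_{e_N}\cdots T_{e_1}$, so that $T_\ww\one_U(y)=\PP(y\in\sigma_\ww(U))$. Let $\lambda(\ww)=\|T_\ww-Q\|$. Since $T_\ww Q=QT_\ww=Q$, we have $\lambda(\ww\ww')\leq\lambda(\ww)\lambda(\ww')$. Similarly, convolving the signed measures that define $\Delta$ shows that $\Delta(\ww\ww')\leq2\Delta(\ww)\Delta(\ww')$.

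Words on disjoint sets of vertices can be run \dfn{in parallel} by merging their layers; the resulting depth is at most the largest of their depths. A word of depth $D$ has length at most $nD/2$.

\section{Basic Estimates}\label{sec:basic}

We begin with a form of the negative correlation inequality for exclusion processes \cite{Liggett}.

\begin{lemma}\label{lem:variance}
Let $\sigma$ be obtained by shuffling the cards uniformly and independently within the blocks of a partition of $V$ and then reading a word. For all $U\subseteq V$ and $\varphi\colon V\to[0,1]$, we have
\[\Var\Big(\sum_{x\in U}\varphi(\sigma(x))\Big)\leq\min\{|U|,n/4\}.\]
\end{lemma}

\begin{proof}
Let $\eta_y$ indicate that $y$ holds a card that started in $U$. Because $\varphi\geq0$ and $\sum_y\Var(\eta_y)\leq\min\{|U|,n/4\}$, it suffices to show that distinct indicators have nonpositive covariance. This holds after the block shuffles, which amount to independent sampling without replacement. Now read a letter $\{x,y\}$. For $z\notin\{x,y\}$, the covariances $\Cov(\eta_x,\eta_z)$ and $\Cov(\eta_y,\eta_z)$ are replaced by convex combinations of the two. The product $\eta_x\eta_y$ does not change, while $\EE(\eta_x)\EE(\eta_y)$ increases by $p(1-p)(\EE(\eta_x)-\EE(\eta_y))^2$.
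\end{proof}

Let $\chi(x)=x_1$ be the first coordinate function. For $U\subseteq V$, put
\[\Theta(\ww,U)=\langle\chi,T_\ww\one_U-Q\one_U\rangle.\]
This is the mean of $\sum_{x\in U}\chi(\sigma(x))$ when $\sigma=\sigma_\ww$ minus its mean when $\sigma$ is uniform. By \cref{lem:variance}, the variance is at most $nL^2/4$ in both cases. Applying Chebyshev's inequality at the midpoint of the two means yields
\begin{equation}\label{eq:test}
\Delta(\ww)\geq1-\frac{2nL^2}{\Theta(\ww,U)^2}.
\end{equation}

The next lemma gives the lower bounds in \cref{thm:box}. Its proof is a standard energy argument (compare \cite{PPTWZ,PA}).

\begin{lemma}\label{lem:easy_lower}
If $\ww$ has length $N\leq\frac{1-p}{72p}nL^2$, then $\Delta(\ww)\geq1-O(1/n)$.
\end{lemma}

\begin{proof}
Let $U=\{x:x_1\leq L/2\}$. Set $f_0=\one_U-Q\one_U$, $f_t=T_{e_t}f_{t-1}$, and $\delta_t=\nabla_{e_t}f_{t-1}$. We have $|\langle\chi,f_0\rangle|=|U|\lceil L/2\rceil/2\geq nL/12$. By \eqref{eq:energy}, $2p(1-p)\sum_t\delta_t^2\leq\|f_0\|^2\leq n/4$. Therefore,
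\[|\langle\chi,f_N-f_0\rangle|\leq p\sum_t|\delta_t|\leq\sqrt{\frac{pNn}{8(1-p)}}\leq\frac{nL}{24}.\]
Thus, $|\Theta(\ww,U)|\geq nL/24$, and \eqref{eq:test} applies.
\end{proof}

We also need a crude way to average over a connected set.

\begin{lemma}\label{lem:crude}
If $U\subseteq V$ is connected and $0<\delta\leq1/2$, then there is a word $\ww$ in the edges of $U$ that has depth $O(|U|^2\log(1/\delta))$ and satisfies $\|T_\ww-Q_U\|\leq\delta$.
\end{lemma}

\begin{proof}
Let $\vv$ be obtained from $\cc$ by keeping only the edges inside $U$. It consists of $q=2d$ layers. Let $f$ be supported on $U$ and have sum $0$, and let $f_r$ be its image under the first $r$ layers. Let $S^2$ be the sum of $(\nabla_ef_{r-1})^2$ over all $r\in[q]$ and all $e$ in the $r$-th layer. Then $\|f_r-f_{r-1}\|\leq\sqrt2S$. For any function $g$, the sum of $(\nabla_eg)^2$ over one layer is at most $2\|g\|^2$. Writing $f=f_{r-1}+(f-f_{r-1})$, we deduce that the sum of $(\nabla_ef)^2$ over the $r$-th layer is at most $(2qS)^2$. Since $U$ is connected and $f$ has sum $0$, the Cauchy--Schwarz inequality along paths gives
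\[\|f\|^2\leq|U|^2\sum_{e\subseteq U}(\nabla_ef)^2\leq4q^3|U|^2S^2.\]
By \eqref{eq:energy}, $\|T_\vv f\|^2=\|f\|^2-2p(1-p)S^2\leq(1-\Omega(|U|^{-2}))\|f\|^2$. A suitable power of $\vv$ has the required properties.
\end{proof}

\section{The First Kiss}\label{sec:kiss}

In this section, $d=1$ and $\ww=s_{i_1}\cdots s_{i_N}$. Fix $\psi\in C^2[0,1]$ with $\psi'>0$ on $[0,1]$. Let $\Var(\psi)=\int_0^1\psi^2-(\int_0^1\psi)^2$, and define
\[\mathcal E(\ww)=\frac{p}{1-p}\cdot\frac{1}{n^3\Var(\psi)}\sum_{t=1}^N\psi'(i_t/n)^2.\]
The estimates below may depend on $\psi$, but they are uniform in $\ww$.

Choose a uniformly random pair of cards. Let $X_t$ and $Y_t$ be their positions after $t$ letters, where $X_0<Y_0$. Their \dfn{first kiss} is
\[\tau=\inf\{t\in[N]:\{X_{t-1},Y_{t-1}\}=\{i_t,i_t+1\}\},\]
with $\inf\emptyset=\infty$. Note that $X_t<Y_t$ for all $t<\tau$.

\begin{lemma}\label{lem:no_kiss}
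There is a constant $c>0$ such that
\[\EE\big((Y_N-X_N)\one_{\tau>N}\big)\geq c\,n\exp\big(-(1+o(1))\mathcal E(\ww)\big).\]
\end{lemma}

\begin{proof}
For an unordered pair $\{x,y\}$, let
\[f_t(x,y)=\binom n2\PP(\{X_t,Y_t\}=\{x,y\}\text{ and }\tau>t).\]
Then $f_0=1$. The letter $s_i$ sets the value at $\{i,i+1\}$ to $0$. For each $z\notin\{i,i+1\}$, it replaces the values $a$ and $b$ at $\{i,z\}$ and $\{i+1,z\}$ with $(1-p)a+pb$ and $(1-p)b+pa$. It changes no other value. In particular, $f_t(x,y)>0$ whenever $|x-y|\geq2$.

Put $\psi_x=n\psi(x/n)$. Define $\omega(x,y)=(\psi_y-\psi_x)^2$ if $|x-y|\geq2$ and $\omega(x,y)=0$ otherwise. Let
\[G_t=\sum_{y-x\geq2}\omega(x,y)\log f_t(x,y)\quad\text{and}\quad W=\sum_{x<y}\omega(x,y)=(1+o(1))n^4\Var(\psi).\]
We will bound the decrease in $G_t$ caused by a letter $s_i$. Let $h=\psi_{i+1}-\psi_i=\psi'(i/n)+O(1/n)$.

Consider a vertex $z$ at distance $k\geq1$ from $\{i,i+1\}$. Each of the two values associated with $z$ is multiplied by at least $1-p$. So if $k$ is bounded, then the corresponding terms of $G_t$ decrease by $O(1)$. Now suppose $k$ exceeds a large constant. The two pairs have weights $r^2$ and $(r+h)^2$, where $r$ has order $k$; call their values $a$ and $b$, respectively. By the concavity of the logarithm, every $q\in(0,1)$ satisfies
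\[\log((1-p)a+pb)\geq(1-q)\log a+q\log b-\KL(q),\]
where
\[\KL(q)=q\log\frac qp+(1-q)\log\frac{1-q}{1-p}=\frac{(q-p)^2}{2p(1-p)}+O(|q-p|^3).\]
Use this with $q=p(r+h)/r$ for the first pair. For the second pair, use it with $a$ and $b$ exchanged and with $q'=pr/(r+h)$. Because $r^2q=(r+h)^2q'$, the coefficients of $\log a$ and $\log b$ in the weighted sum of the two inequalities are exactly $r^2$ and $(r+h)^2$. Hence, the two terms of $G_t$ decrease in total by at most
\[r^2\KL(q)+(r+h)^2\KL(q')=\frac{p}{1-p}h^2+O(1/k).\]
Summing over $z$ shows that $G_t$ decreases by at most
\[\frac p{1-p}nh^2+O(\log n)=(1+o(1))\frac p{1-p}\,n\psi'(i/n)^2.\]
Since $G_0=0$, it follows that $G_N/W\geq-(1+o(1))\mathcal E(\ww)$.

Finally, $\omega(x,y)=O(n|x-y|)$. By Jensen's inequality, there is a constant $c'>0$ such that
\[\EE\big((Y_N-X_N)\one_{\tau>N}\big)=\binom n2^{-1}\sum_{x<y}(y-x)f_N(x,y)\geq\frac{c'}{n^3}\sum_{x<y}\omega(x,y)f_N(x,y)\geq\frac{c'W}{n^3}e^{G_N/W}.\qedhere\]
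\end{proof}

Let $u_t(x)$ be the expected final position of the card that occupies $x$ after $t$ letters. Then $u_N(x)=x$ and $u_{t-1}=T_{s_{i_t}}u_t$.

\begin{lemma}\label{lem:kiss}
We have $\EE\big((Y_N-X_N)\one_{\tau\leq N}\big)=O(\sqrt n)$.
\end{lemma}

\begin{proof}
Let $\delta_t=u_t(i_t+1)-u_t(i_t)$. The event $\{\tau=t\}$ is determined before the $t$-th coin is tossed, and on this event, $X_{t-1}=i_t$ and $Y_{t-1}=i_t+1$. Therefore,
\[\EE\big((Y_N-X_N)\one_{\tau=t}\big)=\PP(\tau=t)\big(u_{t-1}(i_t+1)-u_{t-1}(i_t)\big)=\PP(\tau=t)(1-2p)\delta_t.\]
The pair $\{X_{t-1},Y_{t-1}\}$ is uniformly distributed, so $\PP(\tau=t)\leq\binom n2^{-1}$. Thus, $\sum_t\PP(\tau=t)^2\leq\binom n2^{-1}$. On the other hand, \eqref{eq:energy} gives $2p(1-p)\sum_t\delta_t^2\leq\|u_N\|^2\leq n^3$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{lemma}\label{lem:bias}
Fix $\theta<1/2$, and suppose $\mathcal E(\ww)\leq\theta\log n$. Then $\Theta(\ww,U)\geq n^{2-\theta-o(1)}$ for some $U\subseteq[n]$. Consequently, $\Delta(\ww)=1-o(1)$.
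\end{lemma}

\begin{proof}
By \cref{lem:no_kiss,lem:kiss}, we have $\EE(Y_N-X_N)\geq n^{1-\theta-o(1)}$. The function $v=u_0-(n+1)/2$ has sum $0$, so
\[\binom n2\EE(Y_N-X_N)=\sum_{x<y}(v(y)-v(x))=2\sum_{k=1}^{n-1}\sum_{x>k}v(x).\]
The inner sum on the right is $\Theta(\ww,\{k+1,\ldots,n\})$. For some $k$, it is at least $\frac n4\EE(Y_N-X_N)$. The last assertion follows from \eqref{eq:test}.
\end{proof}

\begin{proof}[Proof of the lower bounds in \cref{thm:path}]
Taking $\psi(x)=x$ gives $\mathcal E(\ww)=\frac{12p}{1-p}N/n^3$. The lower bound on the length now follows from \cref{lem:bias}.

Suppose next that $\ww$ has depth $D$. A layer contains at most one of $s_{2j-1}$ and $s_{2j}$, so the sum of $\psi'(i/n)^2$ over its letters is at most $\frac n2\int_0^1(\psi')^2+O(1)$. Hence,
\[\mathcal E(\ww)\leq(1+o(1))\frac p{1-p}\cdot\frac{D}{2n^2}\cdot\frac{\int_0^1(\psi')^2}{\Var(\psi)}.\]
For $\psi(x)=\eta x-\cos(\pi x)$, the last fraction tends to $\pi^2$ as $\eta\downarrow0$. Another application of \cref{lem:bias} gives the lower bound on the depth.
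\end{proof}

\section{Sweeps}\label{sec:sweeps}

We continue to assume $d=1$. A \dfn{sweep} is a word of the form $s_js_{j+1}\cdots s_k$. The following lemma says that a product of sweeps acts on a single card at least as fast as a diffusion with conductances $\frac p{1-p}a_i$.

\begin{lemma}\label{lem:sweeps}
Fix $R$. Let $\ww$ be a concatenation of at most $R$ sweeps in which each letter $s_i$ occurs $a_i\geq1$ times. Suppose $0<\gamma=O(n^{-2})$ is such that
\[\gamma\|v-Qv\|^2\leq\sum_{i=1}^{n-1}a_i(v(i+1)-v(i))^2\]
for all $v\in\mathbb R^n$. Then $\lambda(\ww)\leq\exp\left(-\left(\frac p{1-p}-o(1)\right)\gamma\right)$.
\end{lemma}

\begin{proof}
In this proof, implicit constants may depend on $R$. Let $f$ have sum $0$, and apply the letters of $\ww$ to $f$ one at a time. At each letter $s_i$, record the \dfn{gap} $g(i+1)-g(i)$, where $g$ is the function just before that letter. Let $S^2$ be the sum of the squares of all of the gaps. Every intermediate function differs from $f$ by $O(S)$ at each vertex.

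Consider one sweep $s_j\cdots s_k$. Let $g$ be the function at its start, let $\delta_j,\ldots,\delta_k$ be its gaps, and put $\delta_{j-1}=0$. Then $g(i+1)-g(i)=\delta_i-p\delta_{i-1}$ for $j\leq i\leq k$. Summing over $i$ shows that
\begin{equation}\label{eq:sweep}
f(y)-f(x)=(1-p)\sum_{x\leq i<y}\delta_i+O(S)\quad\text{whenever }j\leq x<y\leq k+1.
\end{equation}
Let $\bar\delta_i$ be the average of the $a_i$ gaps recorded at $s_i$, and let $v(y)=\sum_{i<y}\bar\delta_i$. Split the edges of the path into at most $2R+1$ intervals so that all edges in one interval belong to the same sweeps. On each interval, average \eqref{eq:sweep} over those sweeps. Adding the results gives $f(y)-f(1)=(1-p)v(y)+O(S)$ for all $y$. Since $\sum_ia_i\bar\delta_i^2\leq S^2$, we obtain
\[\|f\|\leq(1-p)\|v-Qv\|+O(S\sqrt n)\leq(1-p+o(1))\gamma^{-1/2}S.\]
By \eqref{eq:energy}, $\|T_\ww f\|^2=\|f\|^2-2p(1-p)S^2\leq\big(1-\big(\frac{2p}{1-p}-o(1)\big)\gamma\big)\|f\|^2$.
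\end{proof}

To minimize the length, we use parabolic frequencies. These appear in \cite{BD,SBXD}, and \cite{PA} also realizes them by means of nested intervals.

\begin{lemma}\label{lem:path_card}
Fix $\theta,\eta>0$, and let $n$ be sufficiently large. There is a word $\ww$ with $\lambda(\ww)\leq n^{-\theta}$ whose length is at most $(1+\eta)\theta\frac{1-p}{12p}n^3\log n$. There is also a word $\ww$ with $\lambda(\ww)\leq n^{-\theta}$ whose depth is at most $(1+\eta)\theta\frac{2(1-p)}{\pi^2p}n^2\log n$.
\end{lemma}

\begin{proof}
Fix $R$, and let $a_i=\lceil4Ri(n-i)/n^2\rceil$. For each $r\in[R]$, sweep once along the interval $\{i:a_i\geq r\}$. The resulting word has length at most $(2R/3+1)n$. By the Cauchy--Schwarz inequality,
\[\|v-Qv\|^2=\frac1n\sum_{x<y}(v(y)-v(x))^2\leq\frac12\sum_{i=1}^{n-1}i(n-i)(v(i+1)-v(i))^2,\]
where we have used the identity $\sum_{x\leq i<y}(y-x)=i(n-i)n/2$. So \cref{lem:sweeps} applies with $\gamma=8R/n^2$. Repeating the word $(\theta+o(1))\frac{1-p}{8Rp}n^2\log n$ times makes $\lambda$ at most $n^{-\theta}$. This proves the first statement once $R$ is large.

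For the sweep $s_1\cdots s_{n-1}$, we may take $\gamma=2-2\cos(\pi/n)$, the spectral gap of the path. Hence, $t=(\theta+o(1))\frac{1-p}{\pi^2p}n^2\log n$ of these sweeps suffice. Move the letter $s_i$ of the $r$-th sweep into layer $2r+i$. This preserves the relative order of any two letters that share a vertex, so it does not change $T_\ww$. The new word has depth at most $2t+n$.
\end{proof}

\section{Overshooting}\label{sec:overshoot}

Now let $d\geq2$. A \dfn{strip} of length $\ell$ is a sub-box of $V$ isomorphic to $[\ell]\times[2]$ or $[\ell]\times[3]$. Its \dfn{halves} are the strips formed by its first $\lfloor\ell/2\rfloor$ columns and by its remaining columns.

\begin{lemma}\label{lem:overshoot}
Let $Z$ be a strip of length $\ell\geq8$ with halves $Z_1$ and $Z_2$, and let $P=Q_{Z_1}Q_{Z_2}$. There is a word $\ww$ in the edges of $Z$ that has depth $O(\ell^2)$ and satisfies $\|PT_\ww P-Q_Z\|\leq3/\ell$.
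\end{lemma}

\begin{proof}
We work in $\mathbb R^Z$. Let $k=|Z|$ and $\varphi=\one_{Z_2}-|Z_2|/k$. On $Z_2$, the function $\varphi$ equals $\beta=|Z_1|/k\in[1/3,1/2]$. Moreover, $2k/9\leq\|\varphi\|^2\leq k/4$. The range of $P$ is spanned by the constants and $\varphi$, so every word $\ww$ in the edges of $Z$ satisfies
\begin{equation}\label{eq:one_number}
\|PT_\ww P-Q_Z\|=|\langle\varphi,T_\ww\varphi\rangle|/\|\varphi\|^2.
\end{equation}

Choose disjoint subsets $F_1$ and $F_2$ of the top row of $Z_2$, each of size $b=\lfloor\ell/4\rfloor\geq k/24$. The sets $U_j=Z\setminus F_j$ are connected. Because $\varphi$ has sum $0$ and equals $\beta$ on $F_j$, we have
\[Q_{U_j}\varphi=\frac{\beta k}{k-b}\left(\one_{F_j}-\frac bk\right).\]
Since $F_1$ and $F_2$ are disjoint, it follows that
\[\langle\varphi,Q_{U_2}Q_{U_1}\varphi\rangle=\langle Q_{U_2}\varphi,Q_{U_1}\varphi\rangle=-\left(\frac{\beta k}{k-b}\right)^2\frac{b^2}k\leq-\frac k{5184}.\]
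Apply \cref{lem:crude} to $U_1$ and $U_2$ with $\delta=10^{-4}$, and let $\vv$ be the concatenation of the two resulting words. Then $\vv$ has depth $O(\ell^2)$, and
\[\langle\varphi,T_\vv\varphi\rangle\leq-k/5184+2\delta\|\varphi\|^2<0.\]

Now let $\ww$ run through the prefixes of $\vv$. The quantity $\langle\varphi,T_\ww\varphi\rangle$ starts out positive and ends up negative. The values of $\varphi$ and of $T_\ww\varphi$ lie in an interval of length $1$, so each letter changes this quantity by at most $1$. Some prefix therefore satisfies $|\langle\varphi,T_\ww\varphi\rangle|\leq1$. For this prefix, \eqref{eq:one_number} is at most $9/(2k)\leq3/\ell$.
\end{proof}

\begin{lemma}\label{lem:strip}
If $L$ is sufficiently large, then every strip $Z$ of length at most $L$ has a word $\ww$ of depth $O(L^2)$ such that $\|T_\ww-Q_Z\|\leq L^{-1/2}$.
\end{lemma}

\begin{proof}
Let $\ell_0=\lceil L/\log L\rceil\geq8$, and let $K$ be a large constant. We claim that for each $j\geq0$, every strip $Z$ of length at most $2^j\ell_0$ has a word $\ww$ of depth at most $K\ell_0^2(4^j+2^j\log L)$ such that
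\[\|T_\ww-Q_Z\|\leq3(2^{j+1}-1)/\ell_0.\]
The case $j=0$ follows from \cref{lem:crude} with $\delta=1/L$. Let $j\geq1$. We may assume $Z$ has length greater than $2^{j-1}\ell_0$. Apply the claim for $j-1$ to the halves of $Z$, and run the two words in parallel. This gives a word $\vv$ with $\|T_\vv-P\|\leq3(2^j-1)/\ell_0$, where $P$ is as in \cref{lem:overshoot}. Let $\vv'$ be the word from that lemma, and put $\ww=\vv\vv'\vv$. All of the operators involved are contractions, so
\[\|T_\ww-Q_Z\|\leq2\|T_\vv-P\|+3/\ell_0\leq3(2^{j+1}-1)/\ell_0.\]
The depth of $\ww$ is at most $2K\ell_0^2(4^{j-1}+2^{j-1}\log L)+O(4^j\ell_0^2)$. This proves the claim if $K$ is large enough.

Now take the smallest $j$ such that $2^j\geq\log L$. The depth is $O(L^2)$, and the error is $O((\log L)^2/L)$.
\end{proof}

\begin{lemma}\label{lem:box_card}
If $L$ is sufficiently large, then $V$ has a word $\ww$ of depth $O(L^2)$ such that $\lambda(\ww)\leq n^{-1/2}$.
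\end{lemma}

\begin{proof}
Every side of $V$ can be cut into intervals of sizes $2$ and $3$. We can therefore tile $V$ with strips of length $L_1$ that run in direction $1$ and whose columns lie in direction $2$. For each $j\geq2$, we can also tile $V$ with strips of length $L_j$ that run in direction $j$ and whose columns lie in direction $1$. Let $P_j$ be the operator that averages over each strip of the $j$-th tiling.

The function $P_1f$ does not depend on $x_1$. On functions that do not depend on $x_1$, the operator $P_j$ with $j\geq2$ just averages over $x_j$. Thus, $P_d\cdots P_1=Q$. By \cref{lem:strip}, each $P_j$ is within $L^{-1/2}$ of the operator of a word of depth $O(L^2)$. The concatenation $\vv$ of these words satisfies $\lambda(\vv)\leq dL^{-1/2}\leq L^{-1/4}$. Since $n\leq L^d$, we can take $\ww=\vv^{2d}$.
\end{proof}

\section{The Whole Deck}\label{sec:deck}

In this section, $d\geq1$ is arbitrary. As in \cite{Lacoin,PA}, we use shuffles inside of blocks to reduce the problem to a table of counts. We then bring two tables close together by a coupling and remove the remaining difference by shuffling overlapping blocks. Let $\ee_1,\ee_2,\ldots$ be the standard basis vectors.

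\begin{lemma}\label{lem:hyper}
Let $A$ be a set of size at most $n$ that is divided into parts $A^-$ and $A^+$, each of size at least $\alpha n$. Given a nonnegative integer vector $t$ with sum $|A|$, color $A$ uniformly at random so that each color $a$ is used $t_a$ times, and let $H(t)$ be the vector of color counts in $A^+$. If $a\neq b$, $t_a,t_b\geq\alpha^2n$, and $t'=t+\ee_a-\ee_b$, then
\[\TV(H(t),H(t'))\leq\frac6{\alpha^2\sqrt n}\quad\text{and}\quad\TV(H(t)+\ee_a-\ee_b,H(t'))\leq\frac6{\alpha^2\sqrt n}.\]
\end{lemma}

\begin{proof}
The second inequality is the first with $A^+$ and $A^-$ exchanged. To prove the first, note that $\PP(H(t)=y)=\binom{|A|}{|A^+|}^{-1}\prod_c\binom{t_c}{y_c}$. Writing $z=t-y$, we find that
\[\frac{\PP(H(t')=y)}{\PP(H(t)=y)}=\frac uv,\quad\text{where}\quad u=\frac{z_b}{t_b}\quad\text{and}\quad v=\frac{z_a+1}{t_a+1}.\]
Hence, the distance is $\EE((1-u/v)_+)$, where $y=H(t)$. Let $\theta=|A^-|/|A|\geq\alpha$. By treating the cases $v\geq\theta/2$ and $v<\theta/2$ separately, we see that $(1-u/v)_+\leq\frac2\theta(|u-\theta|+|v-\theta|)$. Each $z_c$ has mean $\theta t_c$ and variance at most $t_c$. Thus, $\EE|u-\theta|\leq t_b^{-1/2}$ and $\EE|v-\theta|\leq2t_a^{-1/2}$, which gives the result.
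\end{proof}

Suppose $V$ is partitioned into \dfn{cells} $V_1,\ldots,V_{2M}$, each of size at least $\alpha n$. Put $V_0=V_{2M+1}=\emptyset$, and define the \dfn{blocks}
\[A_b=V_{2b-1}\cup V_{2b}\quad(1\leq b\leq M)\qquad\text{and}\qquad A_b'=V_{2b}\cup V_{2b+1}\quad(0\leq b\leq M).\]
Let $\Pi$ be the operation that shuffles each $A_b$ uniformly and independently, and define $\Pi'$ in the same way using the blocks $A'_b$.

\begin{lemma}\label{lem:deck}
Let $\ww_1$ and $\ww_2$ be words, with $\lambda(\ww_1)\leq n^{-1/2}$. Perform
\begin{equation}\label{eq:scheme}
\Pi,\quad\ww_1,\quad\Pi,\quad\ww_2,\quad\Pi,\quad\Pi'
\end{equation}
in this order, using independent randomness. The law of the resulting permutation is at total variation distance $O(\lambda(\ww_2)+n^{-1/4})$ from uniform, where the implicit constant depends only on $\alpha$.
\end{lemma}

\begin{proof}
We have $M\leq1/\alpha$, and we may assume $n$ is large. Give color $a$ to the cards that start in $A_a$. The law of the permutation is invariant under permuting starting positions within each $A_a$ and under permuting final positions within each $A'_b$. It is therefore uniform on each of the associated double cosets. So its distance from uniform equals the corresponding distance for the final color counts in the blocks $A'_b$. For comparison, we run \eqref{eq:scheme} on a second deck whose cards have the same colors but start in a uniformly random arrangement. This deck stays uniform.

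The \dfn{table} $t$ of a deck has as its entry $t_{ab}$ the number of cards of color $a$ in $A_b$. The law of the coloring after $\Pi$ depends only on the table before $\Pi$. Let $t$ and $\tilde t$ be the tables of the first and second decks, and let $D=\sum_{a,b}|t_{ab}-\tilde t_{ab}|$.

We first couple a stage that consists of $\Pi$ followed by a word $\ww$. Given $t$ and $\tilde t$, choose colorings with these tables that differ at only $D/2$ vertices, and apply the same random permutation $\rho$ to both. Fix a color $a$. Let $U$ be the set of vertices that have color $a$ only in the first coloring, and let $\tilde U$ be the set that have color $a$ only in the second. Then $|U|=|\tilde U|\leq D$. The new value of $t_{ab}-\tilde t_{ab}$ is
\[|\rho(U)\cap A_b|-|\rho(\tilde U)\cap A_b|.\]
By \cref{lem:variance}, its standard deviation is at most $2\sqrt D$. Its mean is $\langle\one_{A_b},T_\ww g\rangle$, where $g=Q_{A_1}\cdots Q_{A_M}(\one_U-\one_{\tilde U})$. The function $g$ has sum $0$, and the triangle inequality gives $\|g\|\leq2D/\sqrt{\alpha n}$. So the mean has absolute value at most $2\alpha^{-1/2}\lambda(\ww)D$. Altogether, the new value of $D$ has conditional expectation $O(\lambda(\ww)D+\sqrt D)$.

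Initially, $D\leq2n$. After the stage that ends with $\ww_1$, we have $\EE(D)=O(\sqrt n)$. By Jensen's inequality, after the stage that ends with $\ww_2$, we have
\begin{equation}\label{eq:D}
\EE(D)=O\big(\lambda(\ww_2)\sqrt n+n^{1/4}\big).
\end{equation}
Each entry of $\tilde t$ has mean at least $4\alpha^2n$ and variance at most $n$. With probability $1-O(1/n)$, all of these entries are at least $2\alpha^2n$. Condition on tables $t$ and $\tilde t$ for which this holds. By \eqref{eq:D}, it suffices to couple the final color counts so that they differ with probability $O(D/\sqrt n)$. We may assume $D\leq\sqrt n$.

Write $t_b$ and $\tilde t_b$ for the vectors of color counts in $A_b$. Let $H_b$ and $\tilde H_b$ be the vectors of color counts in $V_{2b}$ after the last $\Pi$. Within each deck, these are independent for different $b$. The final counts of the first deck in $A'_b$ are $H_b+t_{b+1}-H_{b+1}$, where terms with indices outside $[M]$ are $0$. Let $J_b=\sum_{j\leq b}(\tilde t_j-t_j)$. Then $J_0=J_M=0$, and each $J_b$ has coordinate sum $0$ and $\ell^1$-norm at most $D$. If $\tilde H_b=H_b+J_b$ for all $b\in[M]$, then the two decks have the same final counts.

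Each of $J_b$ and $-J_{b-1}$ is a sum of at most $D/2$ vectors of the form $\ee_a-\ee_{a'}$. We now use \cref{lem:hyper} with $A^+=V_{2b}$. Its second inequality, applied repeatedly, compares $H(t_b)+J_b$ with $H(t_b+J_b)$. Its first inequality then compares $H(t_b+J_b)$ with $H(t_b+J_b-J_{b-1})=H(\tilde t_b)$. All of the intermediate vectors have entries at least $2\alpha^2n-2D\geq\alpha^2n$. Thus, $\TV(H_b+J_b,\tilde H_b)=O(D/\sqrt n)$. Coupling these optimally and independently for each $b$ finishes the proof.
\end{proof}

We now choose the cells. Let $m$ be a positive integer, assume $L\geq4m$, and put $\ell=\lfloor L/(2m)\rfloor$. Cut $[L_1]$ into $2m$ intervals, and for $j\geq2$, cut $[L_j]$ into $\max\{1,\lfloor L_j/\ell\rfloor\}$ intervals; in each case, make the sizes as equal as possible. Every interval in $[L_j]$ has size at least $\max\{2,L_j/(4m)\}$ and at most $2\ell$. The cells are the products of these intervals. There is an even number of them, and we may take $\alpha=(4m)^{-d}$. List them along a snake path so that consecutive cells share a face. Up to a permutation of the coordinates, every block is then a box of dimension $d$ whose longest side is between $\ell$ and $2L/m$.

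Define $g(L)=L^2$ if $d\geq2$, and define $g(L)=L^2\log L$ if $d=1$.

\begin{lemma}\label{lem:induction}
There is a constant $K$ such that every box of dimension $d$ has a word $\ww$ of depth at most $Kg(L)$ with $\Delta(\ww)\leq1/L$.
\end{lemma}

\begin{proof}
We induct on $L$. The law of $\sigma_\cc$ gives positive probability to the identity and to the transposition of each edge, so $\Delta(\cc^t)\to0$ as $t\to\infty$. By enlarging $K$, we can therefore handle all boxes with $L\leq L_0$, where $L_0$ is a large constant that does not depend on $K$.

Let $L>L_0$, and choose cells using $m=13$. By \cref{lem:box_card} (if $d\geq2$) or \cref{lem:crude} (if $d=1$), there is a word $\ww_1$ of depth at most $K_0g(L)$ with $\lambda(\ww_1)\leq n^{-1/2}$; here, $K_0$ depends only on $d$ and $p$. Put $\ww_2=\ww_1$. In \eqref{eq:scheme}, replace each of the four block operations with the words that the induction hypothesis provides for its blocks, run in parallel. Call the resulting word $\vv$. The replacements change the law by at most $4(M+1)/\ell=O(1/L)$ in total variation. So \cref{lem:deck} gives
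\[\Delta(\vv)=O(L^{-1/4})\leq\tfrac12L^{-1/5},\]
provided $L_0$ is large. It follows that $\Delta(\vv^5)\leq1/L$. Since $g(2L/13)\leq\frac4{169}g(L)$, the depth of $\vv^5$ is at most $5(2K_0+\frac{16}{169}K)g(L)$. This is at most $Kg(L)$ if $K\geq20K_0$.
\end{proof}

\begin{proof}[Proof of \cref{thm:box}]
\cref{lem:induction} gives the upper bound on the depth, and \cref{lem:easy_lower} gives the lower bound on the length. The other two bounds follow because a layer has at most $n/2$ letters.
\end{proof}

\begin{proof}[Proof of the upper bounds in \cref{thm:path}]
Fix $\eta>0$ and an integer $m\geq1$. Use \cref{lem:path_card} to choose $\ww_1$ with $\theta=1/2$ and $\ww_2$ with $\theta=\eta$. (Use the first part of that lemma to bound the length and the second part to bound the depth.) Implement the four block operations in \eqref{eq:scheme} using \cref{lem:induction}. By \cref{lem:deck}, the resulting word $\ww$ satisfies $\Delta(\ww)=o(1)$. The block operations have total depth at most $16Km^{-2}n^2\log n$ and total length at most $8Km^{-2}n^3\log n$. Hence,
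\begin{align*}
\limsup_{n\to\infty}\frac{\len([n])}{n^3\log n}&\leq(1+\eta)(1+2\eta)\frac{1-p}{24p}+\frac{8K}{m^2},\\
\limsup_{n\to\infty}\frac{\dep([n])}{n^2\log n}&\leq(1+\eta)(1+2\eta)\frac{1-p}{\pi^2p}+\frac{16K}{m^2}.
\end{align*}
Now let $\eta\to0$ and $m\to\infty$.
\end{proof}

\begin{proof}[Proof of \cref{cor:censor}]
Every layer becomes a subword of $\cc$ after its letters are reordered, and reordering a layer does not affect the shuffle. So \cref{lem:induction} supplies $\vv$.

On functions of $x_1$, the operator of $\cc^t$ agrees with that of a word $\ww$ of length $t(L-1)$ on the path $[L]$. Let $c=(1-p)/(60p)$ and $\psi(x)=x$, so that $\mathcal E(\ww)\leq\frac15\log L$. For large $L$, \cref{lem:bias} gives a set $U\subseteq[L]$ with $\Theta(\ww,U)\geq L^{7/4}$. Then $\Theta(\cc^t,\{x:x_1\in U\})\geq nL^{3/4}$, and \eqref{eq:test} yields $\Delta(\cc^t)\geq1-2\sqrt L/n$.
\end{proof}

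\section{Future Directions}\label{sec:future}

\subsection{Constants}
\cref{thm:box} determines only the order of magnitude, and our construction is wasteful. Does $\len([L]\times[L])/L^4$ converge? The ladder may be an easier case in which to look for a limit.

\subsection{Other Graphs}
The proof of \cref{lem:overshoot} needs two large disjoint sets that lie on the same side of a cut and have connected complements. The recursion then needs such sets at every scale. A cycle has them only at the largest scale, so we expect that it requires the logarithm. It would be interesting to describe the optimal length, up to a constant factor, for all graphs of bounded degree.

\subsection{Varying Bias}
Our estimates are not uniform as $p\to1$. If $1-p$ is much smaller than $1/(n\log n)$, then the formula for $\len([n])$ in \cref{thm:path} must fail because a typical permutation has order $n^2$ inversions. How quickly can $p$ tend to $1$ before the formula breaks down?

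\end{document}
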